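# A short proof that blocking sets give kernelization lower bounds for 𝓕-Minor Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazy, Greilhuber and Hartmann proved that a minimal blocking set of size $d$ rules out compressions of size $O(|M|^{d-\varepsilon})$ for $\mathcal F$-Minor Deletion parameterized by a modulator $M$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. We give a short proof of this theorem and of its generalization to good extended blocking sets. One gadget works for every family $\mathcal F$ of connected graphs: take a smallest forbidden minor, delete an edge, and add a universal vertex.

## 1. The theorems and what is new

Throughout, $\mathcal F$ is a fixed nonempty family of connected graphs, each with at least two vertices. A graph is *free* if it has no minor in $\mathcal F$. Subgraphs and disjoint unions of free graphs are free. A *solution* of $G$ is a vertex set $S$ such that $G-S$ is free. It is *optimal* if it has the minimum possible size, denoted $\operatorname{opt}(G)$. We write $c\cdot G$ for the disjoint union of $c$ copies of $G$.

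For a graph class $\mathcal G$, an instance of *$\mathcal F$-Minor Deletion/$\mathcal G$* is a triple $(H,k,M)$ with $H-M\in\mathcal G$. The question is whether $\operatorname{opt}(H)\le k$, and the parameter is $|M|$. A *compression* of size $f$ is a polynomial-time many-one reduction, to any language, whose output has at most $f$ bits.

A *blocking set* of $G$ is a vertex set contained in no optimal solution. It is *minimal* if no proper subset is blocking. The main theorem of Ghazy, Greilhuber and Hartmann is the following.

**Theorem 1** ([1, Theorem 1.1]). *Suppose that $c\cdot G\in\mathcal G$ for all $c\ge1$, and that $X$ is a minimal blocking set of $G$. Then $\mathcal F$-Minor Deletion/$\mathcal G$ has no compression of size $O(|M|^{|X|-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

They deduce it from a more general statement, which we also prove. Say that $S$ *separates* $Y$ if no component of $G-S$ contains two vertices of $Y$. For disjoint $X,Y\subseteq V(G)$, call $(X,Y)$ an *extended blocking set* if no optimal solution contains $X$ and separates $Y$. It is *minimal* if it loses this property whenever $X$ or $Y$ is replaced by a proper subset.

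A *leaf block* of a graph is a block containing at most one cut vertex. Let $\mathcal L$ be the set of leaf blocks of members of $\mathcal F$. A minimal extended blocking set $(X,Y)$ is *good* if $Y=\emptyset$, or if both of the following hold.

- **(G1)** Every graph in $\mathcal L$ has at least three vertices.
- **(G2)** For each $x\in X$, there is an optimal solution $S$ that contains $X\setminus\{x\}$ and separates $Y$, such that no component of $G-S$ meeting $Y$ has a minor in $\mathcal L$.

**Theorem 2** ([1, Theorem 1.6]). *Suppose that $c\cdot G\in\mathcal G$ for all $c\ge1$, and that $(X,Y)$ is a good minimal extended blocking set of $G$ with $|Y|\in\{0,2\}$. Put $d=|X|+|Y|/2$. Then $\mathcal F$-Minor Deletion/$\mathcal G$ has no compression of size $O(|M|^{d-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Theorem 1 is the case $Y=\emptyset$. If all members of $\mathcal F$ are 2-connected, then $\mathcal L=\mathcal F$ and goodness follows from minimality, which gives [1, Theorem 1.4]. The separate constructions by which [1] applies these theorems to pathwidth are not our subject.

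Our only external input is the standard lower bound from which [1] also starts. In *$d$-Hitting Set* we are given $d$-element sets $E_1,\dots,E_m\subseteq[n]$ and an integer $s$. The question is whether some set of at most $s$ elements meets every $E_j$.

**Theorem A** (Dell and van Melkebeek [2, Theorem 2]). *For fixed $d\ge2$ and $\varepsilon>0$, $d$-Hitting Set has no compression of size $O(n^{d-\varepsilon})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

### Previous work

Hols, Kratsch and Pieterse [3] proved the kernel lower bound of Theorem 1 for Vertex Cover. Greilhuber and Sharma [4] extended it to Component Order Connectivity. Related lower bounds for hitting minors appear in [5–8]. The proof in [1] is the only earlier proof of Theorem 1 or 2 that I know of.

### What is new

We keep the outline of the reduction in [3] and [1], with one gadget per element and one copy of $G$ per set. For Vertex Cover the element gadget is a single vertex. The difficulty for general $\mathcal F$ is to find a replacement for it.

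1. **One gadget, with no case distinction on $\mathcal F$.** The proof in [1] has two constructions. If all members of $\mathcal F$ are biconnected, it assembles $h(h-1)+1$ copies of an $h$-vertex member. Otherwise it glues two copies of a member using a leaf block, and verifies the result through minimal minor models. Our gadget has $h+1$ vertices, and its verification uses neither blocks nor minor models.

2. **No Lewis–Yannakakis reduction.** For $d=1$, the proof in [1] relies on the generic vertex-deletion reduction of Lewis and Yannakakis [9], as refined in [2, Lemma 7]. Our gadget settles this case in a few lines. It even gives the exponent $2-\varepsilon$ in place of $1-\varepsilon$.

3. **A short treatment of $Y\neq\emptyset$.** One observation about graphs glued at a vertex replaces two further analyses of minimal minor models in [1].

Some ingredients are borrowed. Letting an outside path play the role of an edge of a forbidden minor comes from Dekker and Jansen [5]. The way gadgets are attached comes from [1], and the use of leaf blocks goes back to Donkers and Jansen [6]. A universal spare vertex is the folklore way to make a graph fault-tolerant in the sense of Hayes [10].

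Sections 2 and 3 prove Theorem 1. Section 4 adds the one further step needed for Theorem 2.

## 2. The gadget

Choose $F\in\mathcal F$ with the fewest vertices and, subject to that, the fewest edges. Choose an edge $ab$ of $F$.

> Let $U$ be obtained from $F$ by deleting the edge $ab$ and adding a new vertex $w$ adjacent to all vertices of $F$.

The point of $w$ is that it can stand in for any one vertex of $F$.

**Lemma 3.**

1. *The graphs $U-w$ and $U-\{a,b\}$ are free.*
2. *Let $Z$ be a solution of a graph $H$ that contains $U$. Then $Z$ contains a vertex of $U$. It contains at least two if some path $P$, disjoint from $Z$ and from $U$, runs from a neighbour of $a$ to a neighbour of $b$. The path may be a single vertex.*

*Proof.* (1) The graph $U-\{a,b\}$ has fewer vertices than $F$. The graph $U-w$ has as many vertices as $F$ and fewer edges. Both are free by the choice of $F$.

(2) For $z\in\{a,b\}$, the graph $U-z$ contains $F$, with $w$ standing in for $z$. So $Z\cap V(U)$ is not $\emptyset$, $\{a\}$ or $\{b\}$. Suppose that $P$ exists and that $Z\cap V(U)=\{z\}$ with $z\notin\{a,b\}$. In $H-Z$, contract $P$ into $a$. This restores the edge $ab$. The resulting graph contains $F$, with $w$ standing in for $z$ if $z\ne w$. This is a contradiction. ∎

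We will use disjoint copies $U_1,\dots,U_n$ of $U$, with special vertices $a_i,b_i,w_i$. The modulator will be $M=\bigcup_i V(U_i)$, so $|M|=(|V(F)|+1)\,n$. For $T\subseteq[n]$ put
$$D_T=\{a_i,b_i: i\in T\}\cup\{w_i: i\notin T\}.$$
This set has $n+|T|$ vertices, and deleting it makes every $U_i$ free. Conversely, every solution meets every $U_i$. Given a solution, call $U_i$ *heavy* if the solution contains at least two of its vertices.

## 3. The reduction

Let $G,X,Y,d$ be as in Theorem 2. For Theorem 1, take $Y=\emptyset$. Since $(\emptyset,\emptyset)$ is never blocking, $d\ge1$.

### The case $d\ge 2$

Form $d$ *terminal pairs* $(p_1,q_1),\dots,(p_d,q_d)$ in $G$: the pair $(x,x)$ for each $x\in X$, and the pair $(y,y')$ if $Y=\{y,y'\}$. A set $S$ *cuts* $(p,q)$ if $G-S$ has no path from $p$ to $q$. In particular, $S$ cuts $(x,x)$ exactly when $x\in S$. Since $(X,Y)$ is blocking and minimal, we have:

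- **(P1)** No optimal solution of $G$ cuts all terminal pairs.
- **(P2)** For each terminal pair, some optimal solution of $G$ cuts all the others.

Take an instance $E_1,\dots,E_m\subseteq[n]$ of $d$-Hitting Set with budget $s$. We may assume $m\ge1$. Let $\tau$ be the minimum size of a hitting set.

Build $H$ from $U_1,\dots,U_n$ and disjoint copies $G_1,\dots,G_m$ of $G$. Whenever $i$ is the $\ell$-th smallest element of $E_j$, *attach* the $\ell$-th terminal pair of $G_j$ to $U_i$ by the two edges $a_ip_\ell$ and $b_iq_\ell$. Then $H-M=m\cdot G\in\mathcal G$. We claim that
$$\operatorname{opt}(H)=n+m\operatorname{opt}(G)+\tau. \tag{$*$}$$

Given $(*)$, the instance $(H,\ n+m\operatorname{opt}(G)+s,\ M)$ is equivalent to the Hitting Set instance. It is computable in polynomial time because $F$ and $G$ are fixed. Since $|M|=\Theta(n)$, Theorem A gives the required bound.

**Proof of "$\ge$".** Let $Z$ be a solution of $H$. It contains at least $\operatorname{opt}(G)$ vertices of each $G_j$. Call $G_j$ *heavy* if it contains more. Form $T$ by taking $i$ for each heavy $U_i$, and one element of $E_j$ for each heavy $G_j$. Then
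$$|Z|\ge n+m\operatorname{opt}(G)+|T|.$$

It remains to see that $T$ meets $E_j$ when $G_j$ is not heavy. In that case $Z\cap V(G_j)$ is an optimal solution of $G_j$. By (P1), some terminal pair is joined by a path in $G_j-Z$. This pair is attached to some $U_i$ with $i\in E_j$. By Lemma 3(2), $U_i$ is heavy, so $i\in T$.

**Proof of "$\le$".** Let $T$ be a hitting set of size $\tau$, and delete $D_T$. For each $j$, pick $i\in T\cap E_j$, and call the terminal pair of $G_j$ attached to $U_i$ the *released* pair. Its neighbours in $M$, namely $a_i$ and $b_i$, have been deleted. Using (P2), delete from $G_j$ an optimal solution that cuts all its other terminal pairs.

We have deleted $n+\tau+m\operatorname{opt}(G)$ vertices, and the remainder of each $U_i$ and each $G_j$ is free. Every vertex in a copy of $X$ has either been deleted or lost its neighbours in $M$. So if $Y=\emptyset$, no attaching edge survives. The remaining graph is then a disjoint union of free graphs, and $(*)$ follows. The case $Y\ne\emptyset$ is finished in Section 4.

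### The case $d=1$

We prove more: for every nonempty class $\mathcal G$, there is no compression of size $O(|M|^{2-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Take an instance of 2-Hitting Set, that is, a graph $\Gamma$ on $[n]$ with a budget $s$. Let $\tau$ be its vertex cover number. Build $H$ from $U_1,\dots,U_n$ by adding all four edges between $\{a_i,b_i\}$ and $\{a_j,b_j\}$ for each edge $ij$ of $\Gamma$.

If $T$ is a vertex cover of $\Gamma$, then $D_T$ meets every added edge, so it is a solution of $H$. Conversely, fix a solution of $H$ and an edge $ij$ of $\Gamma$. If $U_j$ is not heavy, then $a_j$ or $b_j$ survives. That vertex serves as the path $P$ in Lemma 3(2), so $U_i$ is heavy. Thus the indices of heavy gadgets form a vertex cover. Hence $\operatorname{opt}(H)=n+\tau$.

Now add a disjoint copy of a fixed $G\in\mathcal G$, keep $M=V(H)$, and set $k=n+s+\operatorname{opt}(G)$. This instance is equivalent to $(\Gamma,s)$, and Theorem A applies.

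This completes the proof of Theorem 1. ∎

## 4. The remaining step for Theorem 2

Only the inequality "$\le$" in $(*)$ for $Y=\{y,y'\}$ is left.

**Lemma 4.** *Assume (G1). Let $A$ be a free graph, and let $C$ be a disjoint graph with no minor in $\mathcal L$. Then joining $A$ and $C$ by one edge gives a free graph.*

*Proof.* Let $B$ consist of $C$ together with the new edge, which is a pendant edge of $B$. By (G1) the members of $\mathcal L$ are 2-connected, so $B$ also has no minor in $\mathcal L$.

The whole graph is $A\cup B$, where $A$ and $B$ share one vertex. Deletions and contractions can be carried out in the two parts separately. So every minor has the form $A'\cup B'$, where $A'$ and $B'$ are minors of $A$ and $B$ that share at most one vertex.

Suppose that $F'=A'\cup B'$ belongs to $\mathcal F$. Since $A'$ is free, $B'$ has a vertex outside $A'$. Since $F'$ is connected, either $F'=B'$ or the two parts share a cut vertex of $F'$. In the second case, $B'$ contains an entire branch of the block-cut tree of $F'$ at that vertex. In both cases $B'$ contains a leaf block of $F'$, a contradiction. ∎

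Return to the proof of "$\le$", and consider each $G_j$.

- If the released pair is $(y,y')$, then no edge between $G_j$ and $M$ survives, as before.
- If the released pair is $(x,x)$, take the optimal solution of $G_j$ to be the one supplied by (G2). Only the attaching edge at $y$ and the one at $y'$ can survive, and no remaining component of $G_j$ contains both vertices. So a remaining component with an edge to $M$ has exactly one such edge, and by (G2) it has no minor in $\mathcal L$.

Start with the free graph $H[M]-D_T$, and add the remaining components of the graphs $G_j$ one at a time. Each step is either a disjoint union with a free graph or an application of Lemma 4. The final graph is therefore free. This proves $(*)$ and Theorem 2. ∎
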